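\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Standard Planar Double Bubbles are Stable\\ by Wirtinger's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels, Arab and Garcke proved that standard planar double bubbles are stable in $C^{4+\alpha}$ under the surface diffusion flow, and that nearby solutions converge exponentially fast. We give a short proof of the full theorem. Modulo variations through standard double bubbles, a perturbation is periodic with mean zero on each of the three arcs. On such functions the second variation of length is positive arc by arc, by Wirtinger's inequality. Iterating the time-one map of the flow finishes the proof. Apart from textbook facts, only the linear Schauder theory is quoted.
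\end{abstract}

\section{Introduction}

A standard planar double bubble is formed by three circular arcs which join two points and meet there at equal angles. It is an equilibrium of the surface diffusion flow, which shortens a network of curves and keeps the enclosed areas fixed. For a single bubble, stability under this flow is due to Elliott and Garcke \cite{EG} in the plane and to Escher, Mayer and Simonett \cite{EMS} in all dimensions. For planar double bubbles it is the main result of Abels, Arab and Garcke \cite[Theorem 6.1]{AAG}, which we prove again as Theorem \ref{main}.

Let us recall the two earlier proofs. The one in \cite{AAG} applies the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}, as extended to nonlinear boundary conditions in H\"older spaces in \cite{AAG2}. The sign of the spectrum comes from the planar double bubble theorem \cite{Foisy}. The null space is computed explicitly, and semi-simplicity rests on the signs of several trigonometric integrals. Garcke and G\"o\ss{}wein \cite{GG} prove stability and convergence in all dimensions from the minimality of the standard double bubble and a \L ojasiewicz--Simon inequality.

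The second variation has also been studied for its own sake. Cicalese, Leonardi and Maggi \cite{CLM} fix the junctions by a similarity and use Fourier series on each arc. The arcs then interact through the area constraints, which they handle by a case analysis. In dimensions $n\ge3$, Zhang \cite{Zhang} deduces coercivity from minimality and Di Matteo's classification of Jacobi fields \cite{DiM}. Milman and Xu \cite{MX} prove non-negativity for $n\geq3$ without minimality, from an inequality of Brascamp--Lieb type. Their approach suggested looking for an inequality for functions of mean zero on a single arc.

Our main point is a choice of complement which decouples the arcs. Let $N$ be the tangent space of the five-parameter family of standard double bubbles. Let $W$ consist of the perturbations which, on each arc, have \emph{mean zero} and \emph{equal values at the two ends}. These are five conditions. The second variation is positive on $W$ by Wirtinger's inequality, and one integration by parts shows that it makes $W$ orthogonal to $N$. Hence $W$ is a complement of $N$, and the $W$-component of the linearized flow decays.

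This replaces the double bubble theorem, the computation of the null space and the proof of semi-simplicity. Equal areas need no separate treatment. We also use neither the principle of \cite{PSZ,AAG2} nor a gradient inequality. The problem is solved only on the time interval $[0,1]$, and a geometric series does the rest. This last step is the classical argument for stability with asymptotic phase, cf.\ \cite{Henry}, in coordinates which straighten the equilibria as in \cite{PSZ}.

\textit{Outline.} Sections \ref{sec:geo} and \ref{sec:pde} set up and linearize the problem. Section \ref{sec:local} solves it up to time one. Section \ref{sec:lin} contains the splitting and the linear decay, and Section \ref{sec:main} the stability theorem. The routine proof of uniqueness is in Appendix \ref{app}.

\section{The geometric setting}\label{sec:geo}

Consider three curves $\Gamma_1,\Gamma_2,\Gamma_3\subset\mR^2$ running from a junction $p_-$ to a junction $p_+$, with $\Gamma_2$ between the other two. We write $s$ for arc length, $T_i=(\cos\varphi_i,\sin\varphi_i)$ for the tangent, $n_i=(-\sin\varphi_i,\cos\varphi_i)$ for the normal, $\kappa_i=\partial_s\varphi_i$ for the curvature and $V_i$ for the normal velocity. The flow, introduced by Garcke and Novick-Cohen \cite{GN}, is
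\begin{equation}\label{flow}
V_i=-\partial_s^2\kappa_i\qquad\text{on }\Gamma_i(t),
\end{equation}
with the angle, curvature and flux conditions
\begin{equation}\label{bc}
\sum_i n_i=0,\qquad \sum_i\kappa_i=0,\qquad
\partial_s\kappa_1=\partial_s\kappa_2=\partial_s\kappa_3
\qquad\text{at }p_\pm(t).
\end{equation}
By the flux condition the three integrals $\int_{\Gamma_i}V_i\,ds$ are equal, so both enclosed areas are preserved.

\subsection{Equilibria}

The circular arcs from $p_-^*=(-1,0)$ to $p_+^*=(1,0)$ are
\[
c_\theta(\eta)=\frac1{\sin\theta}\big(\sin(\theta\eta),\ \cos\theta-\cos(\theta\eta)\big),
\qquad |\eta|\le1,\quad|\theta|<\pi,
\]
where $c_0(\eta)=(\eta,0)$. This expression is smooth in $(\theta,\eta)\in(-\pi,\pi)\times\mR$. The arc $c_\theta$ has tangent angle $\theta\eta$, curvature $\sin\theta$ and length $2\theta/\sin\theta$. The standard double bubbles are therefore the images under orientation preserving similarities of the triples $(c_{\theta_1},c_{\theta_2},c_{\theta_3})$ with
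\begin{equation}\label{theta}
\theta_2-\theta_1=\theta_3-\theta_2=\tfrac{2\pi}3,\qquad|\theta_i|<\pi.
\end{equation}
They are equilibria, because \eqref{theta} implies $\sum_i\sin\theta_i=0$.

Fix a standard double bubble $\Gamma^*$ and $\alpha\in(0,1)$. The flow is invariant under rigid motions and parabolic scaling, so we may assume that $\Gamma^*$ is such a triple. A star marks the quantities belonging to it. Its arc length parameterization and its curvatures are
\[
\Phi_i^*(x)=c_{\theta_i}(x/l_i),\qquad |x|\le l_i:=\frac{\theta_i}{\sin\theta_i},
\qquad\kappa_i^*=\sin\theta_i,
\]
with $l_i=1$ if $\theta_i=0$.

\section{PDE formulation and linearization}\label{sec:pde}

The parameterization and the linearized problem are those of \cite{AAG} and go back to \cite{GIK,DG}. We derive what we need.

\subsection{Parameterization}

Functions are triples $u=(u_1,u_2,u_3)$, with $u_i$ defined on $[-l_i,l_i]$ and indices taken modulo $3$. A prime denotes $\partial_x$. We write $u_i^\pm=u_i(\pm l_i)$ and $\int u=\sum_i\int_{-l_i}^{l_i}u_i\,dx$, and we set
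\[
X=\Big\{u\in C^{4+\alpha}:\ \sum_iu_i^+=\sum_iu_i^-=0\Big\},
\qquad\norm{\cdot}=\norm{\cdot}_{C^{4+\alpha}}.
\]
Fix smooth functions $\chi_i^\pm$ supported near $\pm l_i$ with $\chi_i^\pm(\pm l_i)=1$. A small $\rho$ describes the curves
\begin{equation}\label{param}
\Phi_i=\Phi_i^*+\rho_in_i^*+\mu_iT_i^*,\qquad
\mu_i=\mu_i^+\chi_i^++\mu_i^-\chi_i^-,\qquad
\mu_i^\pm=\pm\frac{\rho_{i-1}^\pm-\rho_{i+1}^\pm}{\sqrt3}.
\end{equation}
The condition $\sum_i\rho_i^\pm=0$ says that $\rho_i^\pm=\langle d^\pm,n_i^*\rangle$ for a vector $d^\pm$ independent of $i$. Since $n_{i-1}^*-n_{i+1}^*=\pm\sqrt3\,T_i^*$ at $p_\pm^*$, we then have $\mu_i^\pm=\langle d^\pm,T_i^*\rangle$. So for $\rho\in X$ the three curves meet at the points $p_\pm^*+d^\pm$.

\subsection{The nonlinear problem}

Put $F_i(\rho)=\langle\partial_t\Phi_i,n_i\rangle+\partial_s^2\kappa_i$. Let $G(\rho)\in\mR^{10}$ collect the values at $p_\pm$ of
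\[
\varphi_{i+1}-\varphi_i\mp\tfrac{2\pi}3,\qquad\kappa_1+\kappa_2+\kappa_3,\qquad
\partial_s\kappa_{i+1}-\partial_s\kappa_i\qquad(i=1,2).
\]
Near $\Gamma^*$ the problem \eqref{flow}, \eqref{bc} becomes
\begin{equation}\label{pde}
F(\rho)=0,\qquad G(\rho(t))=0,\qquad\rho(t)\in X.
\end{equation}
If $\rho(t)$ is small in $C^1$, the linear map $\partial_t\rho\mapsto V$ given by
\[
V_i=\langle n_i^*,n_i\rangle\,\partial_t\rho_i+\langle T_i^*,n_i\rangle\,\partial_t\mu_i
\]
is close to the identity of $C^0$. Thus \emph{the equation determines $\partial_t\rho(t)$ from $\rho(t)$}. Solving for $\partial_t\rho$ gives the nonlocal system of \cite[Section 3.2]{AAG}. We keep the implicit form.

We call a small $\rho^0\in X$ \emph{compatible} if
\[
H(\rho^0):=\Big(G(\rho^0),\ \sum_i(\partial_s^2\kappa_i)^+,\ \sum_i(\partial_s^2\kappa_i)^-\Big)=0
\quad\text{in }\mR^{12}.
\]
Under the angle condition, $\beta=\varphi_i-\varphi_i^*$ is independent of $i$ at a junction. As $\sum_i\mu_i^\pm=0$, this gives $\sum_iV_i=\cos\beta\sum_i\partial_t\rho_i$ there. So $\rho^0$ is compatible exactly when it satisfies the boundary conditions and the time derivative determined by it has sum zero at both junctions. These are the compatibility conditions of \cite{AAG}. In particular, every time slice of a small classical solution is compatible.

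\subsection{Linearization}

Let a dot denote the derivative at $\rho=0$ in the direction $u\in X$, and let $\mu$ belong to $u$ as in \eqref{param}. On each arc
\[
\dot\Phi'=(\mu'-\kappa^*u)\,T^*+(u'+\kappa^*\mu)\,n^*.
\]
The first coefficient is the variation of $|\Phi'|$, and the second is $\dot\varphi$. Since $\kappa=\varphi'/|\Phi'|$ and $\kappa^*$ is constant, we get
\[
\dot\kappa=Lu:=u''+(\kappa^*)^2u,
\]
and the variations of $\partial_s\kappa$ and $\partial_s^2\kappa$ are $(Lu)'$ and $Au:=(Lu)''$. At $p_\pm^*$ the second coordinate of $d^\pm=u_in_i^*+\mu_iT_i^*$ is $h=u_i\cos\theta_i\pm\mu_i\sin\theta_i$. Hence
\[
\pm\dot\varphi_i=\pm u_i'-u_i\cos\theta_i+h,
\]
where $h$ does not depend on $i$. Finally, $V$ linearizes to $\partial_tu$. With $B=DG(0)$, the linearization of \eqref{pde} is therefore
\begin{equation}\label{lin}
\partial_tu+Au=0,\qquad Bu=0,\qquad u(t)\in X,
\end{equation}
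and $Bu=0$ means that at $p_\pm^*$
\begin{gather}
\pm u_i'-u_i\cos\theta_i\ \text{ is independent of }i,\label{angle}\\
\sum_i(Lu)_i=0,\qquad(Lu)_i'\ \text{ is independent of }i.\label{flux}
\end{gather}
The time slices of a classical solution of \eqref{lin} lie in
\[
Y:=\ker DH(0)=\Big\{u\in X:\ Bu=0,\ \sum_i(Au)_i^\pm=0\Big\}.
\]

\section{Solutions up to time one in parabolic H\"older spaces}\label{sec:local}

We quote the following case of Solonnikov's theorem \cite[Theorem 4.9]{Sol}, see also \cite[Theorem VI.21]{EZ}. The norm of $C^{1+\alpha/4,4+\alpha}$ is the sum of the $C^{\alpha/4,\alpha}$-norms of $\partial_tu$ and $\partial_x^ku$, $0\le k\le4$, and of the H\"older seminorms in $t$ of exponent $(4+\alpha-k)/4$ of $\partial_x^ku$, $1\le k\le3$.

\begin{theo}\label{schauder}
Let $\mathcal A$ be a differential operator with constant coefficients on $\mR^n$-valued functions on a compact interval, with principal part $\operatorname{diag}(a_i)\partial_x^4$, $a_i>0$. At each endpoint let $2n$ scalar boundary operators $\mathcal B_j$ of orders $m_j\le3$ be given. Assume the Lopatinskii--Shapiro condition: for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, no nonzero decaying solution of $\lambda v_i+a_iv_i''''=0$ on the inward half-line is annihilated by all the principal parts of the $\mathcal B_j$.

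On a time interval $[0,t_1]$ let $f\in C^{\alpha/4,\alpha}$ and $g_j\in C^{(4+\alpha-m_j)/4}$, and let $u^0\in C^{4+\alpha}$. Then
\[
\partial_tu+\mathcal Au=f,\qquad\mathcal B_ju=g_j,\qquad u(0)=u^0
\]
has a solution $u\in C^{1+\alpha/4,4+\alpha}$ if and only if $\mathcal B_ju^0=g_j(0)$ for all $j$, and $\mathcal B_j(f(0)-\mathcal Au^0)=\partial_tg_j(0)$ whenever $m_j=0$. The solution is unique and depends boundedly on the data.
\end{theo}

We rescale the three intervals to $[-1,1]$ and apply this to $A$, with the boundary operators $u\mapsto\sum_iu_i^\pm$ and $B$. The hypothesis is checked as in \cite{AAG}. After undoing the scaling, the problem on the half-line is $\lambda v_i+v_i''''=0$, where at the origin $\sum_iv_i=\sum_iv_i''=0$ and $v_i'$, $v_i'''$ are independent of $i$. Multiply by $\overline{v_i}$, sum, and integrate by parts twice. The boundary terms vanish, so $\lambda\norm v_{L^2}^2+\norm{v''}_{L^2}^2=0$ and $v=0$.

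For a time interval $J$, which is $[0,1]$ unless indicated, set
\[
\mE_0(J)=C^{\alpha/4,\alpha},\qquad
\mE_1(J)=\{u\in C^{1+\alpha/4,4+\alpha}:\ u(t)\in X\text{ for all }t\in J\}.
\]
Let $\mF(J)=\prod_{j=1}^{10}C^{(4+\alpha-m_j)/4}(J)$, where $m_j\in\{1,2,3\}$ is the order of $G_j$.

The maps $F:\mE_1\to\mE_0$, $G:\mE_1\to\mF$ and $H:X\to\mR^{12}$ are smooth near $0$. Indeed, $F_i(\rho)$ is a smooth function of $x$ and of
\begin{equation}\label{jet}
\rho_i,\ \rho_i',\ \dots,\ \rho_i'''',\ \partial_t\rho_i,\ \rho^\pm,\ \partial_t\rho^\pm,
\end{equation}
and $G_j(\rho)$ is a smooth function of the boundary values of $\partial_x^k\rho$, $k\le m_j$. Each of these arguments is a bounded linear map from $\mE_1$ to the target space. The target spaces have H\"older exponents in $(0,1)$, and composition with a smooth function is a smooth operation on them. Likewise $H$ is a smooth function of finitely many boundary derivatives.

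The space $Y$ is closed and has finite codimension in $X$. Fix a bounded projection $\Pi$ of $X$ onto $Y$.

\begin{pr}\label{local}
There is a smooth map $R$ from a neighborhood of $0$ in $Y$ to $\mE_1$, with $R(0)=0$, such that:
\begin{enumerate}
\item[\upshape(i)] $R(y)$ is the only solution of \eqref{pde} near $0$ in $\mE_1$ with $\Pi\rho(0)=y$;
\item[\upshape(ii)] if $\rho^0$ is small and compatible, then $R(\Pi\rho^0)(0)=\rho^0$;
\item[\upshape(iii)] $DR(0)y$ is the solution of \eqref{lin} with initial value $y$.
\end{enumerate}
\end{pr}

\begin{proof}
At either junction, the leading terms of the six components of $DH(0)u$ are
\[
u_2'-u_1',\quad u_3'-u_2',\quad\sum_iu_i'',\quad u_2'''-u_1''',\quad u_3'''-u_2''',\quad\sum_iu_i''''.
\]
Choosing the boundary derivatives of orders $1,2,3,4$ in turn, we see that $DH(0)$ is onto. Hence $(DH(0),\Pi):X\to\mR^{12}\times Y$ is an isomorphism.

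The derivative at $0$ of the map $\rho\mapsto(F(\rho),G(\rho),\Pi\rho(0))$ is
\[
\mE_1\to\mE_0\times\mF\times Y,\qquad u\mapsto(\partial_tu+Au,\ Bu,\ \Pi u(0)).
\]
It is an isomorphism too. Indeed, given $(f,g,y)$, the conditions of Theorem \ref{schauder} read $u^0\in X$ and $DH(0)u^0=(g(0),\sum_if_i^+(0),\sum_if_i^-(0))$, and exactly one such $u^0$ has $\Pi u^0=y$. The inverse function theorem gives $R$ and (i). It also gives (iii), because solutions of \eqref{lin} take values in $Y$.

By the inverse function theorem again, $(H,\Pi)$ is injective near $0$ in $X$. It sends both $\rho^0$ and $R(\Pi\rho^0)(0)$ to $(0,\Pi\rho^0)$, which proves (ii).
\end{proof}

\section{Decay of the linearized flow}\label{sec:lin}

\subsection{A five-parameter family of equilibria}

As in \cite{AAG}, we write nearby standard double bubbles in the form \eqref{param} by the implicit function theorem. We need no formulas for the tangent vectors, and we need not know that there are no other equilibria.

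\begin{lem}\label{family}
There is a smooth map $\Psi$ from a neighborhood of $0$ in $\mR^5$ to $X$ such that $\Psi(0)=0$, $D\Psi(0)$ is injective, and each $\Psi(\xi)$ parameterizes a standard double bubble.
\end{lem}

\begin{proof}
Write $\xi=(d^+,d^-,\vartheta)\in\mR^2\times\mR^2\times\mR$. Let $\sigma$ be the orientation preserving similarity with $\sigma(p_\pm^*)=p_\pm^*+d^\pm$. The arcs $\sigma\circ c_{\theta_i+\vartheta}$ form a standard double bubble. Put $\mu_i=\sum_\pm\langle d^\pm,T_i^*(\pm l_i)\rangle\chi_i^\pm$ and consider the equation
\[
\Phi_i^*(x)+r\,n_i^*(x)+\mu_i(x)\,T_i^*(x)=\sigma\big(c_{\theta_i+\vartheta}(\eta)\big)
\]
for $(r,\eta)\in\mR^2$. At $\xi=0$ it has the solution $(0,x/l_i)$, where the Jacobian has the independent columns $n_i^*$ and $-l_iT_i^*$. So for small $\xi$ and all $x\in[-l_i,l_i]$ there is a unique nearby solution, smooth in $(\xi,x)$. Set $\Psi_i(\xi)(x)=r$.

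At $x=\pm l_i$, uniqueness gives $r=\langle d^\pm,n_i^*\rangle$ and $\eta=\pm1$. Thus $\Psi(\xi)\in X$, and $\mu$ is its tangential part in \eqref{param}. Since $\eta$ increases from $-1$ to $1$, $\Psi(\xi)$ parameterizes the given double bubble. Finally, $\xi$ can be read off from the junctions and from $\varphi_2^+-\varphi_2^-=2(\theta_2+\vartheta)$. So $\Psi$ has a smooth left inverse, and $D\Psi(0)$ is injective.
\end{proof}

Let $N$ be the range of $D\Psi(0)$. Each $\Psi(\xi)$ is compatible and has constant curvatures. Differentiating these two facts, we obtain
\begin{equation}\label{N}
N\subset Y,\qquad\dim N=5,\qquad Lz\text{ is constant on each arc for }z\in N.
\end{equation}

\subsection{An inequality on a single arc}

\begin{lem}\label{arc}
Let $|\theta|<\pi$ and $l=\theta/\sin\theta$. If $w\in C^1([-l,l])$ has mean zero, $w(l)=w(-l)$ and $w\not\equiv0$, then
\[
\int_{-l}^l\big((w')^2-w^2\sin^2\theta\big)\,dx-2\,w(l)^2\cos\theta>0.
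\]
\end{lem}

\begin{proof}
Normalize $\int_{-l}^l(w')^2\,dx=1$. Wirtinger's inequality for $2l$-periodic functions of mean zero gives
\[
\sin^2\theta\int_{-l}^lw^2\,dx\le\frac{l^2\sin^2\theta}{\pi^2}=\frac{\theta^2}{\pi^2}<1.
\]
This suffices if $\cos\theta\le0$. Otherwise $|\theta|<\pi/2$, so $\theta^2/\pi^2<1/4$ and $l\cos\theta\le1$. Integration by parts gives $2l\,w(l)=\int_{-l}^lxw'\,dx$, whence $2w(l)^2\le l/3$ by the Cauchy--Schwarz inequality. The expression in the lemma is then at least $1-\frac14-\frac13$.
\end{proof}

\subsection{The splitting}

On $Y$ consider the symmetric bilinear form
\[
I(u,v)=\int\big(u'v'-(\kappa^*)^2uv\big)-\sum_i\big(u_i^+v_i^++u_i^-v_i^-\big)\cos\theta_i.
\]
It is the second variation of length under the area constraints, but we do not use this. Integration by parts leaves the term $\sum_i(\pm u_i'-u_i\cos\theta_i)v_i$ at $p_\pm^*$, which vanishes by \eqref{angle} and $v\in X$. Hence
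\begin{equation}\label{green}
I(u,v)=-\int v\,Lu\qquad(u,v\in Y).
\end{equation}
Define the closed subspace
\[
W=\Big\{w\in Y:\ \int_{-l_i}^{l_i}w_i\,dx=0\ \text{ and }\ w_i^+=w_i^-\quad(i=1,2,3)\Big\}.
\]

\begin{cor}\label{split}
The form $I$ is positive definite on $W$, we have $I(N,W)=0$, and $Y=N\oplus W$.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{arc}, summed over the arcs. The second follows from \eqref{N} and \eqref{green}, since each $w_i$ has mean zero. Together they give $N\cap W=\{0\}$. As $\sum_iw_i^\pm=0$ in $Y$, the condition $w_3^+=w_3^-$ follows from the other two of its kind. So $W$ has codimension at most $5=\dim N$ in $Y$.
\end{proof}

\subsection{The linear time-one map}

Let $P:Y\to W$ be the projection along $N$. For $y\in Y$ put $Sy=u(1)\in Y$, where $u$ solves \eqref{lin} with $u(0)=y$, and let $K=PS|_W$. The energy identity \eqref{energy} below expresses the gradient structure of the linearized flow, cf.\ \cite{GIK}.

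\begin{pr}\label{decay}
There is an equivalent norm on $W$ in which $K$ has operator norm less than $1$.
\end{pr}

\begin{proof}
\textit{Step 1: $K$ is compact.} The function $tu$ solves the linear problem with right-hand side $u$ and zero initial and boundary data. Theorem \ref{schauder} gives $\norm{Sy}\le C\norm u_{\mE_0}$. The map $y\mapsto u$ is bounded into $\mE_1$, and hence compact into $\mE_0$ by the Arzel\`a--Ascoli theorem. So $S$ and $K$ are compact.

\textit{Step 2: $K$ strictly decreases $I$.} Let $0\ne y\in W$ and $w(t)=Pu(t)$. The component $u(t)-w(t)\in N$ is a linear function of the means and boundary values of $u(t)$. Thus $w$, like $u$, is continuous in $t$ with values in $C^4$. By Corollary \ref{split} and \eqref{green}, the function $E(t)=I(w(t),w(t))$ satisfies
\begin{align*}
E(t)-E(\tau)&=I\big(w(t)+w(\tau),\,u(t)-u(\tau)\big)\\
&=-\int\big(u(t)-u(\tau)\big)\,L\big(w(t)+w(\tau)\big).
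\end{align*}
Divide by $t-\tau$ and let $\tau\to t$. By \eqref{N} we have $\partial_tu=-(Lu)''=-(Lw)''$, and therefore
\begin{equation}\label{energy}
\frac{dE}{dt}=2\int(Lw)''\,Lw=-2\int\big|(Lw)'\big|^2\le0.
\end{equation}
The boundary terms vanish because $w(t)$ satisfies \eqref{flux}. At $t=0$ the inequality is strict. Otherwise $Ly$ would be constant on each arc, and \eqref{green} would give $I(y,y)=0$. Hence $I(Ky,Ky)<I(y,y)$.

\textit{Step 3.} Extend $I$ to a Hermitian inner product on the complexification of $W$. By Step 2, applied to real and imaginary parts, every eigenvalue of $K$ has modulus less than $1$. Since $K$ is compact, its spectral radius is less than $1$. Therefore $|w|:=\sum_{j\ge0}\norm{K^jw}$ satisfies $\norm w\le|w|\le C\norm w$, and $|Kw|=|w|-\norm w\le(1-1/C)|w|$.
\end{proof}

\section{Stability of standard planar double bubbles}\label{sec:main}

\begin{theo}\label{main}
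Let $\Gamma^*$ be any standard planar double bubble and $0<\alpha<1$. There are $\delta,\omega,C>0$ with the following property. For every compatible $\rho^0$ with $\norm{\rho^0}_{C^{4+\alpha}}<\delta$, problem \eqref{pde} has a unique solution $\rho$ with $\rho(0)=\rho^0$ in the space $C^{1+\alpha/4,4+\alpha}$ over the time interval $[0,\infty)$. Moreover, there is an equilibrium $\rho^\infty$, which parameterizes a standard double bubble enclosing the same areas as $\rho^0$, such that for all $t\ge0$
\[
\norm{\rho(t)}_{C^{4+\alpha}}\le C\norm{\rho^0}_{C^{4+\alpha}},\qquad
\norm{\rho(t)-\rho^\infty}_{C^{4+\alpha}}\le Ce^{-\omega t}\norm{\rho^0}_{C^{4+\alpha}}.
\]
In particular, the equilibrium $\rho\equiv0$ is stable in $C^{4+\alpha}$.
\end{theo}

\begin{proof}
By Lemma \ref{family} and Corollary \ref{split}, the map $\Theta(\xi,w)=\Pi\Psi(\xi)+w$ is a diffeomorphism between neighborhoods of $0$ in $\mR^5\times W$ and in $Y$. Write the time-one map $y\mapsto\Pi\big(R(y)(1)\big)$ in these coordinates as
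\[
(\xi,w)\mapsto\big(a(\xi,w),\,b(\xi,w)\big).
\]
By Proposition \ref{local}(i), $R(\Pi\Psi(\xi))$ is the stationary solution $\Psi(\xi)$. Together with Proposition \ref{local}(iii) this gives
\[
a(\xi,0)=\xi,\qquad b(\xi,0)=0,\qquad D_wb(0,0)=K.
\]
Give $W$ the norm $|\cdot|$ of Proposition \ref{decay}. By the mean value inequality there are $q\in(0,1)$ and $r,M>0$ such that
\begin{equation}\label{contract}
|b(\xi,w)|\le q|w|,\qquad|a(\xi,w)-\xi|\le M|w|\qquad\text{for }|\xi|,|w|\le r.
\end{equation}

Start from $y_0=\Pi\rho^0$ and let $y_j=\Theta(\xi_j,w_j)$ be the iterates. For small $\delta$, induction on $j$ shows that they stay in the region of \eqref{contract}, with
\[
|w_j|\le q^j|w_0|,\qquad|\xi_{j+1}-\xi_j|\le Mq^j|w_0|,\qquad
|\xi_j|\le|\xi_0|+\frac{M|w_0|}{1-q}.
\]
So $\xi_j$ converges to some $\xi_\infty$, and $\rho^\infty:=\Psi(\xi_\infty)$ satisfies
\[
\norm{\rho^\infty}\le C\norm{\rho^0},\qquad\norm{y_j-\Pi\rho^\infty}\le Cq^j\norm{\rho^0}.
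\]

Define $\rho(j+t)=R(y_j)(t)$ for $0\le t\le1$ and $j=0,1,\dots$ By Proposition \ref{local}(ii) we have $\rho(0)=\rho^0$. Applied to the small compatible function $R(y_j)(1)$, the same statement shows that consecutive pieces agree at integer times. Their time derivatives agree there too, since the equation determines them. Thus $\rho$ solves \eqref{pde} for all $t\ge0$. As $R$ is Lipschitz near $0$,
\[
\norm{\rho-\rho^\infty}_{\mE_1([j,j+1])}=\norm{R(y_j)-R(\Pi\rho^\infty)}_{\mE_1}\le Cq^j\norm{\rho^0}.
\]
This gives $\norm\rho_{\mE_1([0,\infty))}\le C\norm{\rho^0}$ and both estimates, with $\omega=-\log q$. The areas are preserved by the flow and pass to the limit. Proposition \ref{local}(i) gives uniqueness among small solutions, and Appendix \ref{app} removes the smallness restriction.
\end{proof}

\appendix
\section{Uniqueness}\label{app}

Let $\rho$ be the solution constructed above, so that $\norm\rho_{\mE_1([0,\infty))}\le C\delta$. Let $\tilde\rho\in\mE_1([0,t_1])$ be any solution with the same initial value, and let $t_0$ be the largest time up to which the two agree. Suppose that $t_0<t_1$, and consider $v=\tilde\rho-\rho$ on $J=[t_0,t_0+\tau]$ for small $\tau\le1$. Below, $C$ is independent of $\tilde\rho$, $\delta$ and $\tau$, while $\tilde C$ may depend on $\tilde\rho$ but not on $\tau$.

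Write $\mathcal Dv$ for the list \eqref{jet} formed with $v$. It vanishes at $t_0$, because the equation determines the time derivative. Hence
\begin{equation}\label{small}
\sup|\mathcal Dv|\le C\tau^{\alpha/4}\norm v_{\mE_1(J)}.
\end{equation}
In particular $|\mathcal D\rho|+|\mathcal D\tilde\rho|\le C\delta$ on $J$ if $\tau$ is small. Subtract the equations for $\rho$ and $\tilde\rho$. The fundamental theorem of calculus gives
\[
\partial_tv+Av=f:=k\cdot\mathcal Dv,\qquad B_jv=g_j:=k_j\cdot\mathcal Dv,\qquad v(t_0)=0,
\]
where $g_j$ involves only boundary values of $x$-derivatives of order at most $m_j$. Here $k=\int_0^1\big(\nabla F(0)-\nabla F(\mathcal D\rho+h\mathcal Dv)\big)\,dh$, with $F$ regarded as a function of the variables \eqref{jet}, and $k_j$ is formed from $G_j$ in the same way. These coefficients are bounded pointwise by $C\delta$. Their norms in $\mE_0(J)$ and $C^{(4+\alpha-m_j)/4}(J)$, respectively, are at most $\tilde C$. The product rule for H\"older seminorms and \eqref{small} yield
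\[
\norm f_{\mE_0(J)}+\norm g_{\mF(J)}\le\big(C\delta+\tilde C\tau^{\alpha/4}\big)\norm v_{\mE_1(J)}.
\]
Extend $f$ and $g$ to $[t_0,t_0+1]$, constant in time after $t_0+\tau$. This preserves their norms, as all H\"older exponents involved are less than $1$. By the uniqueness in Theorem \ref{schauder}, the solution of the extended linear problem equals $v$ on $J$. The estimate on $[t_0,t_0+1]$ therefore gives
\[
\norm v_{\mE_1(J)}\le\big(C\delta+\tilde C\tau^{\alpha/4}\big)\norm v_{\mE_1(J)}.
\]
We choose $\delta$ in Theorem \ref{main} so that $C\delta\le\frac12$. Then $v=0$ on $J$ for small $\tau$, contrary to the choice of $t_0$. \qed

\end{document}
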